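\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,paralist}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

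\begin{document}
\title{\bf The monodromy of Nikulin-type orbifolds in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the monodromy group of a Nikulin-type orbifold is maximal in all degrees: it is the group of all orientation-preserving automorphisms of the even integral cohomology ring. We also express the integral cohomology ring, the monodromy action on it and the action on the 28 singular points in terms of the Beauville--Bogomolov lattice.
\end{abstract}

\section{Introduction}
The monodromy group of an irreducible holomorphic symplectic variety records which symmetries of its cohomology are realized in families. Through the global Torelli theorem, its action in degree two governs moduli spaces and automorphisms. In this paper we determine its action on the whole integral cohomology of a Nikulin-type orbifold.

Such an orbifold $X$ is a deformation of the terminalization of the quotient of a $\mathrm{K3}^{[2]}$-type fourfold by a symplectic involution. It has 28 singular points of type $\C^4/\pm1$. Its Beauville--Bogomolov form $q_X$ was computed by Menet \cite{Men15}. Building on \cite{MR}, Brandhorst, Menet and Muller \cite[Theorem 1.1]{BMM} proved that the monodromy is maximal in degree two:
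\begin{equation}\label{eq:BMM}
\Mon^2(X)=O^+(\HH^2(X,\Z)).
\end{equation}
A second proof is due to Nanni \cite{Nanni}. These results do not describe the middle cohomology, since products of classes of degree two span only 136 of the 178 dimensions of $\HH^4(X,\Q)$. In the smooth case, monodromy in higher degrees and its relation with the integral cohomology were studied by Markman for $\mathrm{K3}^{[n]}$-type \cite{Mar08,Mar10}, and by Hassett--Tschinkel and Kapfer--Menet for Kummer fourfolds \cite{HT,KM}.

Let $\Mon(X)\leq\GL(\HH^*(X,\Z))$ be the group of monodromy operators on the total cohomology. Write $\Aut^+$ for the group of graded ring automorphisms which act on $\HH^2$ by orientation-preserving isometries. Our first result extends \eqref{eq:BMM} to all degrees.

\begin{thm}\label{main}
Let $X$ be an orbifold of Nikulin-type. The ring $\HH^{\ev}(X,\Z)$ is torsion free, and both restriction maps
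\[\Mon(X)\longrightarrow\Aut^+(\HH^{\ev}(X,\Z))\longrightarrow O^+(\HH^2(X,\Z))\]
are isomorphisms.
\end{thm}

\begin{rmk}
Thus a graded ring isomorphism between the even integral cohomologies of two Nikulin-type orbifolds comes from parallel transport exactly when it preserves the orientation in degree two.
\end{rmk}

\begin{rmk}
The statement fails over $\Q$, where an orthogonal group in 42 variables acts by ring automorphisms fixing $\HH^2$. It also fails for $\HH^*(X,\Z)$, whose odd part is a group $(\Z/2)^{21}$ annihilating all classes of positive degree. It does hold for the entire integral cohomology ring of $X$ viewed as a stack, torsion included (Corollary~\ref{stack}).
\end{rmk}

Our second result describes the ring and the action. Consider the even lattices
\[\Lambda\coloneqq(\HH^2(X,\Z),q_X)\quad\text{and}\quad W\coloneqq(\HH^2(X_{\reg},\Z),2q_X).\]
Each determines the other inside $\HH^2(X,\Q)$. Their discriminant groups are $\FF_2$-vector spaces of dimension $2n+2$, with $n=3$ for $\Lambda$ and $n=4$ for $W$. For $L\in\{\Lambda,W\}$, let $q\colon D_L\to\Q/2\Z$ be the discriminant form, let $x\cdot y\coloneqq q(x+y)-q(x)-q(y)\in\FF_2$, and let $r\in D_L$ be the element with $r\cdot x=x\cdot x$ for all $x$. We set
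\[\Omega_L\coloneqq\{x\in D_L\mid q(x)=\tfrac12\},\qquad G(x,y)\coloneqq(-1)^{x\cdot y}+2^{n-1}(\delta_{x,y}-\delta_{x+r,y}).\]
The sets $\Omega_\Lambda$ and $\Omega_W$ have 56 and 240 elements. Let $\omega\in\Sym^2\HH^2(X,\Q)$ be the class with $\int_X\omega w^2=\frac32q_X(w)$ for all $w\in\HH^2(X,\Q)$.

\begin{thm}\label{explicit}
Let $X$ be an orbifold of Nikulin-type.
\begin{enumerate}[(i)]
\item There is a monodromy equivariant bijection $\Sing X\simeq\Omega_\Lambda/\langle r\rangle$. Hence $\Mon(X)$ permutes the singular points as $\Sp_6(\FF_2)$ permutes the 28 odd theta characteristics of genus three.
\item We have $\HH^k(X,\Z)=0$ for $k=1,5,7$ and $\HH^6(X,\Z)=\Hom(W,\Z)$. The group $\HH^3(X,\Z)\simeq(\Z/2)^{21}$ is the cokernel of $W\to\FF_2^{\Sing X}$, $w\mapsto(x\cdot w)_x$.
\item There is an orthogonal decomposition
\[\HH^4(X,\Q)=\Sym^2\HH^2(X,\Q)\oplus V_7\oplus V_{35},\qquad\dim V_d=d.\]
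The spaces $V_7$ and $V_{35}$ are spanned by families $(v_x)_{x\in\Omega_\Lambda}$ and $(v_x)_{x\in\Omega_W}$, each of which satisfies
\[\int_Xv_xv_y=2G(x,y)\qquad\text{and}\qquad g(v_x)=v_{g(x)}\ \text{ for all }g\in\Mon(X).\]
\item The representations $V_7$ and $V_{35}$ are absolutely irreducible, and the image of $\Mon(X)$ in $O(V_7)\times O(V_{35})$ is
\[O(D_\Lambda)\times O(D_W)\simeq\bigl(\Z/2\times\Sp_6(\FF_2)\bigr)\times\bigl(\Z/2\times\Sp_8(\FF_2)\bigr).\]
\item The lattice $\HH^4(X,\Z)$ is generated by the classes
\[\eta^2+2\omega+\tfrac12v_{[\eta]}\quad(\eta\in\Lambda^\vee,\ [\eta]\in\Omega_\Lambda),\qquad\xi^2+\omega+\tfrac14v_{[\xi]}\quad(\xi\in W^\vee,\ [\xi]\in\Omega_W).\]
\end{enumerate}
\end{thm}

The classes $v_x$ span the classical systems of 28 and 120 equiangular lines in dimensions 7 and 35. The space $V_7$ comes from the lattice $E_7(2)$ which Camere, Garbagnati, Kapustka and Kapustka \cite{CGKK} found in the fixed K3 surface of the involution.

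The proof of Theorem~\ref{main} uses \eqref{eq:BMM} in degree two. Its main step is a comparison of lengths in the positive definite space $V_7\oplus V_{35}$. Some integral classes have short projections to this space, while the nonzero integral classes lying in it are long. This forces a ring automorphism fixing $\HH^2$ to be trivial.\medskip

Section~\ref{reminders} fixes the notation. In Section~\ref{cohomology} we compute the integral cohomology and construct the classes $v_x$. The two theorems are proved in Section~\ref{monodromy}, which ends with applications to automorphisms.

\section{Reminders and notation}\label{reminders}
\subsection{Lattices}
We write $U$ for the hyperbolic plane, $A_1$ and $E_k$ for the negative definite root lattices, and $R_v$ for the reflection in $v$. Positive definite forms are written $\langle\,,\rangle$. We use the model
\[E_7^+\coloneqq\Bigl\{c\in\Z^8\cup(\Z+\tfrac12)^8\Bigm|\textstyle\sum c_k=0\Bigr\}.\]
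Its dual contains it with index two and is generated by its 56 vectors of norm $\frac32$, the permutations of $\pm\frac14(3,3,-1,\dots,-1)$. Standard properties of root lattices can be found in \cite{CS}.

For an even lattice $L$, let $D_L=L^\vee/L$. Let $O^+(L)$ be the group of isometries preserving the orientation of maximal positive subspaces, and $O^{\sharp,+}(L)$ the kernel of $O^+(L)\to O(D_L)$. If $L$ is indefinite and $D_L$ is generated by $\operatorname{rk}L-2$ elements, then $O(L)\to O(D_L)$ is surjective \cite[Theorem 1.14.2]{Nik}.

Suppose that $L=U\oplus L_1$, where $L_1$ contains another copy of $U$. For a standard basis vector $u$ of $U$ and $w\in L_1$, the transvection
\[\mathfrak t(u,w)\colon z\mapsto z-(w,z)u+(u,z)w-\tfrac12(w,w)(u,z)u\]
lies in $O^{\sharp,+}(L)$ and is additive in $w$. \emph{Eichler's criterion} \cite[Proposition 3.3]{GHS} states that two primitive vectors $z,z'$ of equal square with $z/\operatorname{div}z=z'/\operatorname{div}z'$ in $D_L$ are related by a product of these transvections.

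\subsection{Two discriminant forms}
For $n\in\{3,4\}$ let $\mathcal D_n$ be the discriminant form of $U(2)^{\oplus n}\oplus A_1^{\oplus2}$. Write $\mathcal D_n=F\oplus\FF_2s\oplus\FF_2s'$ accordingly, with $q(s)=q(s')=-\frac12$. Then $r=s+s'$, and $K\coloneqq r^\perp=F\oplus\FF_2r$ is the subgroup on which $q$ is integral. The set
\[\Omega=\{q=\tfrac12\}=\{s+y,\ s'+y\mid y\in F,\ q(y)=1\}\]
has $2^n(2^n-1)$ elements. It generates $\mathcal D_n$, because the vectors $y\in F$ with $q(y)=1$ span $F$ and each is the sum of two others. Every $y\in\mathcal D_n$ with $q(y)=1$ defines a reflection $T_y(x)=x+(x\cdot y)y$. The first part of the next lemma follows \cite[Section 3.2]{BMM}, where $n=3$.

\begin{lem}\label{finite}
\begin{enumerate}[(i)]
\item The map $O(\mathcal D_n)\to\Sp(K/\langle r\rangle)$ is onto, with kernel $\langle T_r\rangle$. The reflections generate $O(\mathcal D_n)$, and those different from $T_r$ are conjugate.
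\item The orbits of $O(\mathcal D_3)$ on $\mathcal D_3/\langle r\rangle$ have sizes $1$, $63$, $36$ and $28$. The last one is $\Omega/\langle r\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
For $y\in K$ we have $q(y+r)=q(y)+1$. So each symplectic transvection of $K/\langle r\rangle$ lifts to a unique reflection, and an isometry which is trivial on $K/\langle r\rangle$ is trivial on $K$. Such an isometry moves $s$ by an element of $K^\perp=\langle r\rangle$, so it is $\id$ or $T_r$. Since the symplectic transvections are conjugate and generate the symplectic group, (i) follows.

The subgroup $K/\langle r\rangle$ gives the orbits of sizes 1 and 63. The remaining classes $x$ correspond bijectively to the quadratic forms $y\mapsto q(y)+x\cdot y$ refining the symplectic form of $K/\langle r\rangle$. These are classified by the Arf invariant, and the 28 odd ones come from $x\in\Omega$.
\end{proof}

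\subsection{The Nikulin orbifold}
Our statements are invariant under deformation, so we work with the following model. Let $S$ be a K3 surface with a symplectic involution $i$, with fixed points $o_1,\dots,o_8$. The induced involution $\iota$ of $Y\coloneqq S^{[2]}$ fixes 28 points and a K3 surface $\Sigma$. This surface is the minimal resolution of $S/i$, with exceptional curves $C_1,\dots,C_8$. Let $\tY$ be the blow-up of $Y$ along $\Sigma$, with exceptional divisor $j\colon E\hookrightarrow\tY$ and projection $\varpi\colon E\to\Sigma$. We set
\[X\coloneqq\tY/\iota.\]
The smooth locus $X_{\reg}$ is simply connected \cite[Proposition 3.8]{Men20}. We identify $\HH^*(X,\Q)$ with $\HH^*(\tY,\Q)^\iota$ by pullback, so that $\int_X=\frac12\int_{\tY}$.

\subsubsection*{Degree two}
Let $a$ be half the class of the diagonal divisor of $Y$, and let $b\coloneqq[E]$. With its Beauville--Bogomolov form,
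\[H\coloneqq\HH^2(Y,\Z)=U^{\oplus3}\oplus E_8^{\oplus2}\oplus\Z a,\qquad(a,a)=-2,\]
and $\iota$ exchanges the two copies of $E_8$ and fixes the other summands \cite[Section 5]{Mor}. The invariant and anti-invariant lattices are $M=U^{\oplus3}\oplus E_8(2)\oplus\Z a$ and $N=(1-\iota)H$. We give $N$ the form $\langle\,,\rangle\coloneqq-\frac12(\,,)$, for which it is the positive definite $E_8$ lattice. For $\alpha=(\varepsilon,-\varepsilon)\in N$ we put $\alpha'\coloneqq(\varepsilon,\varepsilon)\in M$, and for $e\in H$ we put $e_+\coloneqq\frac12(e+\iota e)$.

Let $W\coloneqq M\oplus\Z b$, an orthogonal sum with $(b,b)=-2$. Proposition~\ref{integral} will identify it with $\HH^2(X_{\reg},\Z)$. In this notation, Menet's theorem \cite{Men15}, \cite[Theorem 3.6]{MR} reads
\[(\,,)=2q_X,\qquad\int_Xw^4=\tfrac32(w,w)^2,\qquad\Lambda=2U^{\oplus3}\oplus E_8(2)\oplus\Z(a+b)\oplus\Z(a-b)\subset W.\]
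The duals, for $q_X$ and $2q_X$ respectively, are
\[\Lambda^\vee=U^{\oplus3}\oplus E_8(2)\oplus\Z\tfrac{a+b}2\oplus\Z\tfrac{a-b}2,\qquad W^\vee=U^{\oplus3}\oplus\tfrac12E_8(2)\oplus\Z\tfrac a2\oplus\Z\tfrac b2.\]
Hence $D_\Lambda\simeq\mathcal D_3$ with $r=[a]$, and $D_W\simeq\mathcal D_4$ with $r=[\frac{a+b}2]$. The preimage of $K$ in $\Lambda^\vee$ is $W$, and the preimage of $K$ in $W^\vee$ is $\frac12\Lambda$. In particular $O(\Lambda)=O(W)$.

\subsubsection*{Degree four}
The integral cohomology of $Y$ is even and torsion free, $\HH^4(Y,\Q)=\Sym^2H_\Q$, and $\int_Ye^4=3(e,e)^2$ for $e\in H$. Let $\theta$ be the class of the surface of subschemes containing a given point. For any basis $(e_k)$ of $\HH^2(S,\Z)$, the classes
\begin{equation}\label{eq:basis}
\theta,\qquad e_ka,\qquad e_ke_l\ \ (k<l),\qquad\tfrac12e_k(e_k-a)
\end{equation}
form a basis of $\HH^4(Y,\Z)$, see \cite{QW} and \cite[Section 6]{BNS}. With $\gamma\coloneqq j_*\varpi^*$, the blow-up formula gives an orthogonal decomposition
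\begin{equation}\label{eq:blowup}
\HH^4(\tY,\Z)=\HH^4(Y,\Z)\oplus\gamma(\HH^2(\Sigma,\Z)),\qquad\int_{\tY}\gamma(f)\gamma(f')=-f.f',\qquad\gamma(e|_\Sigma)=eb.
\end{equation}

For $c\in\Q^8$ write $C(c)\coloneqq\sum c_kC_k$, so that $C(c).C(c')=-2\langle c,c'\rangle$.

\begin{lem}[compare \cite{CGKK}]\label{sigma}
The restriction $H\to\HH^2(\Sigma,\Z)$ has kernel $N$ and satisfies $(e|_\Sigma)^2=2(e_+,e_+)$. Its image $H_\Sigma$ is primitive, and $H_\Sigma^\perp=C(E_7^+)$.
\end{lem}
\begin{proof}
Over $\Sigma$, the universal subscheme is the blow-up of $S$ in the points $o_k$. It is a double cover branched along $\sum C_k$. Therefore $a|_\Sigma=\frac12\sum C_k$, and a class of $\HH^2(S,\Z)$ restricts to its pushforward along this cover, which is orthogonal to the $C_k$. This gives the first assertion, and shows that $H_\Sigma\simeq U(2)^{\oplus3}\oplus E_8\oplus A_1(2)$ has discriminant $2^8$.

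The primitive closure of the span of the $C_k$ is obtained by adding $\frac12\sum C_k$ \cite[Section 5]{Mor}. Hence $H_\Sigma^\perp=C(E_7^+)$. This lattice also has discriminant $2^8$, so $H_\Sigma$ is primitive.
\end{proof}

\subsubsection*{The exceptional involution}
The quotient of $S\times S$ by $i\times i$ and the exchange of factors is singular along two surfaces, the images of the diagonal and of the graph of $i$. The orbifold $X$ is its crepant resolution along these surfaces, and the exceptional divisors have classes $2a$ and $2b$. The two surfaces meet only at the images of the points $(o_k,o_k)$. There we take linearizing coordinates $(z_1,z_2)\in\C^2\times\C^2$ and pass to $(z_1-z_2,z_1+z_2)$. If $Q$ is the minimal resolution of $\C^2/\pm1$, then locally
\[Y=Q\times\C^2,\qquad\tY=Q\times\operatorname{Bl}_0\C^2,\qquad X=Q\times Q.\]
The map $i\times\id$ exchanges the two surfaces and the two factors $Q$. It thus induces an involution $\tau$ of $X$, the exceptional involution of \cite[Section 4.2]{MR}. It exchanges $a$ and $b$ and fixes $U^{\oplus3}\oplus E_8(2)$.

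Let $S_k\subset\tY$ be the strict transform of the surface of subschemes containing $o_k$. The surface $Z_k\coloneqq S_k/\iota\subset X$ is stable under $\tau$. In the local model, $S_k$ is the graph of the double cover $\operatorname{Bl}_0\C^2\to Q$. So it meets $E$ transversally, along a curve which $\varpi$ maps isomorphically onto $C_k$. Since $S_k\to S$ is birational, we get
\begin{equation}\label{eq:Z}
\int_{Z_k}\gamma(C(c))=-c_k,\qquad\int_{Z_k}\alpha^2=-\langle\alpha,\alpha\rangle\quad(\alpha\in N).
\end{equation}

\subsection{Deformation and parallel transport}
Deformations of $X$ are locally trivial \cite[Proposition 3.10]{Men20}. Transport along a path is therefore given by an orbifold diffeomorphism, which acts compatibly on $\HH^*(X,\Z)$, $\HH^*(X_{\reg},\Z)$ and $\Sing X$. The group $\Mon(X)$ consists of the operators obtained from paths whose two end fibers are identified with $X$. It contains $\tau$.

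A deformation of the pair $(Y,\iota)$ induces deformations of $\Sigma$, $\tY$ and $X$. We call a monodromy operator of $X$ \emph{natural} if it comes from a path of pairs starting and ending at $(Y,\iota)$. Such a path fixes $b$ and acts on $\HH^*(Y,\Z)$ and $\HH^2(\Sigma,\Z)$, compatibly with restriction and with \eqref{eq:blowup}.

\begin{lem}\label{natural}
\begin{enumerate}[(i)]
\item Every $g\in O^+(W)$ fixing $b$ is induced by a natural operator.
\item The reflections $R_m$, for $m\in U^{\oplus3}\oplus\Z a$ with $(m,m)=-2$, fix $b$ and lie in $O^{\sharp,+}(W)$. Their images generate $O(D_\Lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We argue as for \cite[Proposition 3.9]{MR}. The isometry $g|_M$ preserves $D_{E_8(2)}\subset D_M$, the subgroup on which $q$ is integral. As $O(E_8)\to O(D_{E_8(2)})$ is onto, $g|_M$ extends to an element $h\in O^+(H)$ commuting with $\iota$. This is a monodromy operator of $Y$ \cite[Section 9]{Mar11}. All squares in $N\subset H$ are divisible by 4, so $N$ contains no wall divisor. By \cite[Lemma 2.12]{MR}, two markings of $Y$ which differ by $h$ are then joined by a chain of twistor families with periods in $M_\C$. The involution extends along this chain \cite[Remark 2.11]{MR}. It returns to $\iota$, because $\Aut(Y)$ acts faithfully on $H$.

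(ii) The reflection $R_m$ induces $T_{[m]}$ on $D_\Lambda$. A class $y\neq[a]$ with $q(y)=1$ is represented by $u+ka$, where $k\in\{0,1\}$ and $0\neq u\in U^{\oplus3}$ has coordinates in $\{0,1\}$. This vector has square $2$ modulo $4$. Changing one coordinate of $u$ by an even integer, we can make its square $-2$. We conclude by Lemma~\ref{finite}.
\end{proof}

\section{The integral cohomology}\label{cohomology}
\subsection{Torsion and generators}
As in \cite{Men15,Men18}, we study the quotient through equivariant cohomology. Coefficients in this subsection are integral unless indicated. For $z\in\HH^*(\tY)$ and $e\in H$ set
\[\sigma(z)\coloneqq z+\iota z,\qquad\nu(e)\coloneqq e\,\iota(e)-eb.\]

\begin{prop}\label{integral}
\begin{enumerate}[(i)]
\item The group $\HH^{\ev}(X)$ is torsion free, $\HH^2(X_{\reg})=W$ and $\HH^6(X)=\Hom(W,\Z)$.
\item We have $\HH^k(X)=0$ for $k=1,5,7$. Restriction to the links of the singular points gives an exact sequence
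\[0\to\Lambda\to W\to\FF_2^{\Sing X}\to\HH^3(X)\to0.\]
\item The group $\HH^4(X)$ is generated by the classes $\sigma(z)$, $z\in\HH^4(\tY)$, and $\nu(e)$, $e\in H$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\HH^*_\iota$ be the equivariant cohomology of $\tY$. It is a module over $\Z[t]/(2t)$, with $\deg t=2$. By \eqref{eq:basis}, \eqref{eq:blowup} and Poincar\'e duality, $\iota$ permutes a basis of $\HH^*(\tY)$. The Borel spectral sequence is thus concentrated in even bidegrees and degenerates. Multiplication by $t$ maps its column $p$ onto its column $p+2$, bijectively if $p>0$. Consequently $\HH^*_\iota$ is even, it surjects onto $\HH^*(\tY)^\iota$ with kernel $t\HH^*_\iota$, and $t$ acts injectively on this kernel.

Let $\Phi=E\sqcup\Sing X$ be the fixed locus. Then $\HH^*_\iota(\tY,\Phi)=\HH^*(X,\Phi)$ and $\HH^*_\iota(\Phi)=\HH^*(\Phi)\oplus\mathcal C^*$, where $\mathcal C^*=t\HH^*(\Phi,\FF_2)[t]$. Comparing the long exact sequences of the two pairs gives
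\begin{equation}\label{eq:seq}
0\to\HH^{2k}(X)\to\HH^{2k}_\iota\to\mathcal C^{2k}\to\HH^{2k+1}(X)\to0.
\end{equation}
In particular $\HH^1(X)=0$. A torsion class of $\HH^{2k}(X)$ vanishes on $\Phi$. So it comes from $\HH^*_\iota(\tY,\Phi)$, which is zero in large degrees, and it is killed by a power of $t$. It also lies in $t\HH^*_\iota$, hence it is zero.

Removing the isolated fixed points does not change $\HH^*_\iota$ in degrees at most 6. For $k\leq2$ we thus have a sequence \eqref{eq:seq} for $X_{\reg}$, with $E$ in place of $\Phi$. Its middle map is onto for $k=1,2$: use $t$, $t^2$, and the equivariant Gysin classes $j_*y$ for $y\in\HH^2(E)$, which restrict to $y(b+t)$. It follows that $\HH^3(X_{\reg})=\HH^5(X_{\reg})=0$ and that $\HH^2_\iota=\HH^2(X_{\reg})\oplus\FF_2t$, whence $\HH^2(X_{\reg})=W$. The links are copies of $\RP^7$. The sequence of the pair $(X,X_{\reg})$ now yields the exact sequence in (ii) and shows that $\HH^5(X)$ is finite.

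We claim that $\HH^4(X_{\reg})$ is torsion free. By \eqref{eq:seq}, a torsion class has the form $tw$, where $w=m+lb\in W$ restricts to zero in $\HH^2(E,\FF_2)$. Then $l$ is even and $m\in2H+N$ by Lemma~\ref{sigma}. So $w=\sigma(z)$ for some $z\in\HH^2(\tY)$. The equivariant transfer of any class maps to zero in $\mathcal C^*$ and is killed by $t$. Hence $w$ is the transfer of $z$ and $tw=0$, as claimed.

For $k\geq2$, duality gives $\HH^k(X)=\HH_{8-k}(X_{\reg})$. The claim therefore implies $\HH^5(X)=0$. Likewise $\HH^7(X)=0$, and the torsion free group $\HH^6(X)$ is $\Hom(W,\Z)$. This proves (i) and (ii).

By the property of transfers just used, $\sigma(z)\in\HH^4(X)$ for $z\in\HH^4(\tY)$. Let $\mathcal L$ be a topological line bundle with $c_1(\mathcal L)=e$. The equivariant class $c_2(\mathcal L\oplus\iota^*\mathcal L)-j_*(e|_E)$ lifts $\nu(e)$. It restricts to $e(e+t)-e(b+t)$ on $E$ and to zero at the isolated points. So it vanishes in $\mathcal C^4$, and $\nu(e)\in\HH^4(X)$.

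Finally we count. We have $|\mathcal C^4|=2^{23+29}$ and $|t\HH^2_\iota|=2^{8+1}$, so $\HH^4(X)$ has index $2^{43}$ in $\HH^4(\tY)^\iota$. The trace of $\iota$ on $\HH^4(\tY)$ is $36+22$, so $\sigma(\HH^4(\tY))$ has index $2^{58}$ there. It thus has index $2^{15}$ in $\HH^4(X)$. The map
\[\HH^4(X)\to\HH^4(E,\FF_2)/\varpi^*\HH^4(\Sigma,\FF_2)\simeq\HH^2(\Sigma,\FF_2)\]
kills the classes $\sigma(z)$ and sends $\nu(e)$ to $e|_\Sigma$. The latter takes $2^{15}$ values by Lemma~\ref{sigma}, and (iii) follows.
\end{proof}

\begin{cor}\label{points}
Parts (i) and (ii) of Theorem~\ref{explicit} hold.
\end{cor}
\begin{proof}
Restriction to the link of $p\in\Sing X$ defines a character $\chi_p\in\Hom(W/\Lambda,\FF_2)=D_\Lambda/\langle r\rangle$, and $p\mapsto\chi_p$ is monodromy equivariant. Its image is stable under $O(D_\Lambda)$ by Lemma~\ref{natural}. It has at most 28 elements, not all zero by Proposition~\ref{integral}(ii). By Lemma~\ref{finite}(ii), the map is a bijection onto $\Omega_\Lambda/\langle r\rangle$. The rest follows from Proposition~\ref{integral}, as $[W:\Lambda]=2^7$.
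\end{proof}

\subsection{The classes $v_x$}
By the Fujiki relation, $\Sym^2W_\Q$ embeds as a nondegenerate subspace of $\HH^4(X,\Q)$. Let $P$ be its orthogonal complement.

We identify $c\in E_7^+\otimes\Q$ with $\gamma(C(c))$ and call the resulting space $V_7$. By \eqref{eq:blowup}, $\int_Xcc'=\langle c,c'\rangle$. We identify $\Sym^2N_\Q$ with the self-adjoint endomorphisms of $N_\Q$, sending $\alpha^2$ to $\langle\alpha,\cdot\rangle\alpha$, and we call $V_{35}$ the subspace of trace zero. For $A,B\in\Sym^2N_\Q$ and $e,e'\in H$, the Fujiki relation of $Y$ gives
\begin{equation}\label{eq:trace}
\int_XAB=2\tr A\tr B+4\tr(AB),\qquad\int_YAee'=-2(e,e')\tr A+2\langle A(e-\iota e),e'-\iota e'\rangle.
\end{equation}

\begin{lem}\label{decomposition}
We have an orthogonal sum $P=V_7\oplus V_{35}$, and $P$ is positive definite. The involution $\tau$ acts as $\id$ on $V_7$ and as $-\id$ on $V_{35}$.
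\end{lem}
\begin{proof}
Both spaces are positive definite, and they are orthogonal by \eqref{eq:blowup}. The space $V_{35}$ is orthogonal to $\Sym^2M$ by \eqref{eq:trace}, and it is killed by $b$ since $N|_\Sigma=0$. The space $V_7$ is orthogonal to $\Sym^2M$ and to $Mb$ by \eqref{eq:blowup}. It is orthogonal to $b^2$ since the normal bundle of $\Sigma$ has trivial determinant. So both lie in $P$, which has dimension $(120+36+22)-136=42$.

The classes of $V_{35}$ come from the quotient of $S\times S$ considered above. On $S\times S$ the class $\alpha^2$ becomes $2\alpha\otimes\alpha+(\alpha,\alpha)(\mathrm{pt}\otimes1+1\otimes\mathrm{pt})$. Classes of trace zero therefore lie in $N_\Q\otimes N_\Q$, where $i\times\id$ acts as $-\id$. It follows that $\tau$ preserves $V_7$. It fixes the functionals $\int_{Z_k}$, so it is trivial on $V_7$ by \eqref{eq:Z}.
\end{proof}

\subsubsection*{The family indexed by $\Omega_W$}
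For a root $\alpha\in N$ let $x(\alpha)\coloneqq[\frac12(\alpha'+b)]\in D_W$. The 120 pairs $\pm\alpha$ give distinct classes, which together with their translates by $r$ make up $\Omega_W$. We set
\[v_{x(\alpha)}\coloneqq\tfrac14\id_N-\alpha^2,\qquad v_{x(\alpha)+r}\coloneqq-v_{x(\alpha)}.\]
These classes span $V_{35}$. We have $x(\alpha)\cdot x(\beta)\equiv\langle\alpha,\beta\rangle+1$ modulo 2, and \eqref{eq:trace} gives
\[\int_Xv_{x(\alpha)}v_{x(\beta)}=4\langle\alpha,\beta\rangle^2-2=2G(x(\alpha),x(\beta)).\]
Since $G(x+r,y)=-G(x,y)$, the Gram matrix of the whole family is $2G$.

\subsubsection*{The family indexed by $\Omega_\Lambda$}
Let $c\in(E_7^+)^\vee$ have norm $\frac32$. By Lemma~\ref{sigma} and unimodularity, there is $f\in\HH^2(\Sigma,\Z)$, unique modulo $H_\Sigma$, with
\begin{equation}\label{eq:glue}
2f=C(c)+m|_\Sigma\quad\text{for some }m\in M_\Q,\qquad\text{that is,}\qquad2\gamma(f)=c+mb.
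\end{equation}
As $(m,e)=f.e|_\Sigma\in\Z$ for $e\in H$, we have $m\in U^{\oplus3}\oplus E_8(2)\oplus\Z\frac a2$. The vector $m$ is well defined modulo $(1+\iota)H=\Lambda\cap M_\Q$. For a second triple $(c',f',m')$ we find
\[(m,m')=\langle c,c'\rangle+2f.f'.\]
In particular $(m,m)\equiv\frac32$ modulo 4, so the coefficient of $a$ in $m$ is not an integer. Therefore $x(c)\coloneqq[m+\frac b2]$ is a well defined element of $D_\Lambda$, and
\[q(x(c))=\tfrac12,\qquad x(c)\cdot x(c')\equiv\langle c,c'\rangle-\tfrac12\pmod2,\qquad x(-c)=x(c)+r.\]
If $x(c)=x(c')$, we can arrange that $m=m'$. Then $c-c'\in2E_7^+$ has norm at most 6, so $c=c'$. Thus $c\mapsto x(c)$ is a bijection from the 56 vectors of norm $\frac32$ onto $\Omega_\Lambda$. We set
\[v_{x(c)}\coloneqq2c.\]
These classes span $V_7$. As $\langle c,c'\rangle=\pm\frac12$ for $c'\neq\pm c$, their Gram matrix is again $2G$.

\begin{lem}\label{equivariant}
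If $g$ is a natural operator or $g=\tau$, then $g(v_x)=v_{g(x)}$ for all $x\in\Omega_\Lambda\sqcup\Omega_W$. The natural operators inducing the reflections of Lemma~\ref{natural}(ii) generate $O(E_7^+)$ on $V_7$.
\end{lem}
\begin{proof}
A natural operator fixes $b$ and preserves the relation \eqref{eq:glue}, so $g(x(c))=x(g(c))$. Modulo $2M$, the vector $\alpha'$ is characterized by $\frac12(\alpha+\alpha')\in H$, so $g(x(\alpha))=x(g(\alpha))$. The involution $\tau$ is trivial on $D_\Lambda$ and sends $x\in\Omega_W$ to $x+r$, in agreement with Lemma~\ref{decomposition}.

The group in the last assertion acts on $V_7$ through a faithful action of $O(D_\Lambda)$ preserving $E_7^+$. Both $O(D_\Lambda)$ and $O(E_7^+)$ have order $2\,|\Sp_6(\FF_2)|$.
\end{proof}

\section{The monodromy group}\label{monodromy}
\subsection{Maximality}
Let $P_\Z\coloneqq P\cap\HH^4(X,\Z)$, and let $P'$ be the orthogonal projection of $\HH^4(X,\Z)$ to $P$.

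\begin{lem}\label{short}
The group $P'$ contains the classes $\frac12v_x$ for $x\in\Omega_\Lambda$, of square $\frac32$, and the classes $\frac14v_x$ for $x\in\Omega_W$, of square $\frac78$.
\end{lem}
\begin{proof}
By \eqref{eq:glue}, the integral class $\sigma(\gamma(f))=2\gamma(f)$ projects to $c=\frac12v_{x(c)}$. For a root $\alpha\in N$ and $e=\frac12(\alpha+\alpha')$ we have
\[\nu(e)=\tfrac14\alpha'^2-\tfrac12\alpha'b-\tfrac14\alpha^2.\]
The class $\id_N$ is orthogonal to $P$ by \eqref{eq:blowup} and \eqref{eq:trace}. Hence $\nu(e)$ projects to $\frac14v_{x(\alpha)}$.
\end{proof}

\begin{lem}\label{long}
A nonzero element of $P_\Z$ has square at least $4$. If it lies in $V_7$, it has square at least $8$.
\end{lem}
\begin{proof}
Let $z=c+A\in P_\Z$, with $c\in V_7$ and $A\in V_{35}$. It suffices to show that $c\in2E_7^+$, and that $\int_XA^2\geq4$ if $A\neq0$.

By \eqref{eq:Z} we have $c_k=-\int_{Z_k}z\in\Z$. This applies to all monodromy translates of $z$. So the $O(E_7^+)$-orbit of $c$ is contained in $\Z^8$, by Lemma~\ref{equivariant}. Reflecting in a root $\rho\in(\Z+\frac12)^8$, we see that every element of this orbit has even product with $\rho$. All roots are conjugate, hence
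\[c\in2(E_7^+)^\vee=2E_7^+\cup\bigl(2E_7^++\tfrac12(3,3,-1,\dots,-1)\bigr).\]
The second coset does not meet $\Z^8$, so $c\in2E_7^+$.

By \eqref{eq:blowup} we have $A\in\HH^4(Y,\Z)$. Since $(N,\langle\,,\rangle)$ is unimodular, \eqref{eq:trace} shows that $B\coloneqq2A$ preserves $N$. Moreover $\int_XA^2=\tr(B^2)$, which is congruent to $(\tr B)^2=0$ modulo 2. Suppose that $\tr(B^2)=2$. The nonzero eigenvalues of $B$ are real and their product is an integer. By the inequality of arithmetic and geometric means there are at most two of them, and as $\tr B=0$ they are $1$ and $-1$. Then $B^2$ is an orthogonal projector of rank two preserving $N$. This is impossible, because $E_8$ is indecomposable.
\end{proof}

\begin{prop}\label{rigid}
A graded ring automorphism $\varphi$ of $\HH^{\ev}(X,\Z)$ restricts to an isometry of $\Lambda$. If this isometry is trivial, then $\varphi=\id$.
\end{prop}
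\begin{proof}
The Fujiki relation shows that $\varphi$ is trivial on $\HH^8(X,\Z)=\Z$ and that $q_X\circ\varphi=\pm q_X$. The signature $(3,13)$ excludes the minus sign.

Assume that $\varphi$ is trivial on $\Lambda$. Then it is trivial on $\HH^6$ and on $\Sym^2W_\Q$, and it acts on $P$ by an isometry. If $y\in P'$ is the projection of $z\in\HH^4(X,\Z)$, then
\[\varphi(y)-y=\varphi(z)-z\in P_\Z\qquad\text{and}\qquad\int_X(\varphi(y)-y)^2\leq4\int_Xy^2.\]
For $y=\frac14v_x$ with $x\in\Omega_W$, the bound is $\frac72<4$. So $\varphi$ is trivial on $V_{35}$ by Lemmas~\ref{short} and~\ref{long}, and it preserves $V_7$. For $y=\frac12v_x$ with $x\in\Omega_\Lambda$, the bound is $6<8$. So $\varphi$ is trivial on $V_7$ as well. As $\HH^{\ev}(X,\Z)$ is torsion free, $\varphi=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Torsion freeness is part of Proposition~\ref{integral}. By Corollary~\ref{points}, the action of a monodromy operator in odd degrees is determined by its action on $\Lambda$. So the first map is injective. The second map is injective by Proposition~\ref{rigid}, and the composite is surjective by \eqref{eq:BMM}.
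\end{proof}

\subsection{The action on the middle cohomology}
From now on we identify $\Mon(X)$ with $O^+(W)$. The natural operators and $\tau$ do not generate this group, since they preserve the pair $\{[\frac a2],[\frac b2]\}\subset D_W$. The action of the remaining elements is found by representation theory.

\begin{proof}[Proof of Theorem~\ref{explicit}(iii) and (iv)]
Let $\rho$ be the monodromy representation of $O^+(W)$ on $P$. The space $P$ is definite and $G$ is invariant, so $\rho_0(g)v_x\coloneqq v_{g(x)}$ defines a second orthogonal representation on $P$. For (iii) it remains to show that the subgroup $\Gamma\coloneqq\{g\mid\rho(g)=\rho_0(g)\}$ is all of $O^+(W)$. By Lemmas~\ref{natural} and~\ref{equivariant}, it contains $\tau$ and the stabilizer of $b$.

\emph{Step 1: $\Gamma$ contains $O^{\sharp,+}(W)$.} Fix a copy of $U$ in $U^{\oplus3}$. The transvections $\mathfrak t(u,m)$ with $m\in M\cap U^\perp$ fix $b$, and $\mathfrak t(u,b)=\tau\,\mathfrak t(u,a)\,\tau$. So $\Gamma$ contains all the $\mathfrak t(u,w)$. If $g\in O^{\sharp,+}(W)$, Eichler's criterion gives a product $h$ of these with $hg(b)=b$. Hence $g\in\Gamma$.

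\emph{Step 2: $\rho=\rho_0$ on $V_7$.} By Step 1 and Lemma~\ref{equivariant}, the normal subgroup $O^{\sharp,+}(W)$ acts trivially on $V_{35}$, and through all of $O(E_7^+)$ on $V_7$. Its fixed space in $P$ is thus $V_{35}$, so both summands are stable under $\rho$. On the absolutely irreducible space $V_7$, the operator $\rho_0(g)^{-1}\rho(g)$ commutes with this subgroup, and so it is a sign.

These signs form a character of $O^+(W)/O^{\sharp,+}(W)$. This quotient is $O(D_W)$, because $O(W)\to O(D_W)$ is onto and $-\id$ lies in its kernel. The character is trivial on $T_r$, which is induced by $\tau$. For a root $\alpha\in N$, it is trivial on $T_{[\alpha'/2]}$, which is induced by $R_{\alpha'}\in\Gamma$. It is therefore trivial by Lemma~\ref{finite}.

\emph{Step 3: $\rho=\rho_0$ on $V_{35}$.} Here both representations factor through $O(D_W)$. They agree on $T_r$. They also agree on the image of $O(E_8)$, which acts on $F=D_{E_8(2)}$, and on $V_{35}\subset\Sym^2N_\Q$ in the standard way. The only reflections left are the $T_{y+r}$ with $0\neq y\in F$ and $q(y)=0$.

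Such a class $y\in F\simeq N/2N$ is represented by a vector of norm 4. The vectors of norm 4 in this class form an orthogonal frame, whose stabilizer in $O(N)$ is the Weyl group of type $D_8$. In the basis given by the frame, $V_{35}$ is the sum of the diagonal matrices of trace zero and the symmetric matrices with zero diagonal. These are absolutely irreducible representations of that Weyl group, of dimensions 7 and 28.

The reflection $T_{y+r}$ commutes with the Weyl group of the frame. It is conjugate to $T_{[\alpha'/2]}$, whose $(-1)$-eigenspace on $V_{35}$ is the 7-dimensional space $\{\alpha\beta\mid\beta\perp\alpha\}$. Hence the orthogonal involutions $\rho(T_{y+r})$ and $\rho_0(T_{y+r})$ both have the diagonal summand as their $(-1)$-eigenspace. They are equal, and (iii) follows from Lemma~\ref{finite}.

The group $O(N)$ does not preserve the frame, so it does not preserve the diagonal summand. Therefore $V_{35}$ is absolutely irreducible. Since $\Omega_L$ generates $D_L$, the groups $O(D_\Lambda)$ and $O(D_W)$ act faithfully on $V_7$ and $V_{35}$. The group $O^+(W)$ surjects onto their product by Step 2 and Lemma~\ref{natural}(ii). In both cases $T_r$ acts as $-\id$ on a space of odd dimension, so the determinant splits the extension in Lemma~\ref{finite}(i). This proves (iv).
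\end{proof}

\subsection{The lattice $\HH^4(X,\Z)$}
\begin{proof}[Proof of Theorem~\ref{explicit}(v)]
The classes $\id_N$ and $\theta$ are orthogonal to $P$, so they are determined by their products with $\Sym^2W_\Q$. For $m\in U^{\oplus3}\oplus E_8(2)$ and $w=m+ka+lb$ we have
\[\int_X\id_Nw^2=-8(m,m)+16k^2,\qquad\int_X\theta w^2=\tfrac12\bigl((m,m)-k^2-l^2\bigr).\]
The first equality follows from \eqref{eq:trace}. The second holds because $\theta$ is represented in $\tY$ by the blow-up of $S$ at a general point and its image under $i$, on which $a$ and $b$ restrict to the two exceptional curves. Comparison with the Fujiki relation gives
\[\id_N=-16\omega-4b^2,\qquad\theta=\omega+\tfrac18(a^2+b^2).\]

Let $J$ be the group generated by the classes in the statement. It is stable under $\tau$. Let $\varepsilon=\frac12(\alpha+\alpha')$ be a root of the first copy of $E_8$ in $H$. For $e\in\varepsilon+M$ we obtain
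\begin{equation}\label{eq:xi}
\nu(e)=\xi^2+\omega+\tfrac14v_{[\xi]},\qquad\xi=e_+-\tfrac b2.
\end{equation}
In \eqref{eq:glue} we can choose $f$ so that $m=u\pm\frac a2$ with $u\in U^{\oplus3}$. Then
\begin{equation}\label{eq:eta}
\sigma\bigl(\gamma(f)+\tfrac12u(u\pm a)+\theta\bigr)=\eta^2+2\omega+\tfrac12v_{[\eta]},\qquad\eta=m+\tfrac b2.
\end{equation}
Adding $\lambda\in\Lambda$ to $\eta$ changes $\eta^2$ by $(2\eta+\lambda)\lambda$, which is integral since $2\eta\in\Lambda$. Adding $lb$ to $\xi$ changes $\xi^2$ by $\sigma\bigl(leb+\binom l2b^2\bigr)$. The remaining vectors $\xi$ are obtained by applying $\tau$. Hence $J\subset\HH^4(X,\Z)$.

For the converse we show that $J$ contains the generators of Proposition~\ref{integral}(iii). We have
\[\nu(e+e')-\nu(e)-\nu(e')=\sigma(e\,\iota(e')).\]
By \eqref{eq:xi}, this lies in $J$ if $e\in\varepsilon_1+M$ and $e'\in\varepsilon_2+M$, where $\varepsilon_1$, $\varepsilon_2$ and $\varepsilon_1+\varepsilon_2$ are roots. For fixed $e$ these vectors $e'$ generate $H$, and the vectors $e$ generate $H$ too. So $J$ contains $\sigma(ee')$ for all $e,e'\in H$. Then $\nu$ is additive modulo $J$, and $\nu(e)\in J$ for all $e\in H$.

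It also follows that $\psi(e)\coloneqq\sigma(\frac12e(e-a))$ is additive modulo $J$ on $\HH^2(S,\Z)$. A direct computation gives
\[\psi(u)=\tau\nu(u)\quad(u\in U^{\oplus3}),\qquad\psi(\varepsilon)=\psi(\iota\varepsilon)=\tau\nu(\varepsilon)-2\theta.\]
Applying additivity to three roots $\varepsilon_1,\varepsilon_2,\varepsilon_1+\varepsilon_2$, we get $2\theta\in J$. So $\psi$ takes values in $J$, and $\sigma(\HH^4(Y,\Z))\subset J$ by \eqref{eq:basis}.

Finally $\sigma(\gamma(e|_\Sigma))=\nu(-e)-\nu(e)\in J$, and \eqref{eq:eta} shows that $\sigma(\gamma(f))\in J$ for the classes $f$ of \eqref{eq:glue}. Together with $H_\Sigma$, these classes generate $\HH^2(\Sigma,\Z)$. We conclude by \eqref{eq:blowup}.
\end{proof}

\subsection{Further results and comments}
\subsubsection*{The cohomology of the stack}
Let $\mathcal X$ be the classifying space of the orbifold $X$. Up to homotopy, it is obtained by replacing the cone over $\RP^7$ at each singular point with $\RP^\infty$.

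\begin{cor}\label{stack}
The monodromy group of $\HH^*(\mathcal X,\Z)$ is $\Aut^+(\HH^*(\mathcal X,\Z))$, and it is isomorphic to $O^+(\Lambda)$.
\end{cor}
\begin{proof}
The spaces $\mathcal X$ and $X_{\reg}$ have the same cohomology in degrees at most 6. With Proposition~\ref{integral}, the sequence of the pair $(\mathcal X,\bigsqcup\RP^\infty)$ shows that $\HH^*(\mathcal X,\Z)$ is even. For $k\geq1$ it gives
\[0\to\HH^{2k}(X,\Z)\to\HH^{2k}(\mathcal X,\Z)\to\FF_2^{\Sing X}\,t^k,\]
and the last map is bijective for $k\geq5$. In positive degrees, $\HH^{\ev}(X,\Z)$ is therefore the annihilator of $\HH^{2l}(\mathcal X,\Z)$, for any $l\geq5$. So every graded ring automorphism $\varphi$ preserves it. By \eqref{eq:BMM}, it suffices to show that $\varphi=\id$ if $\varphi$ is trivial on $W$.

In that case $\varphi(z)-z$ is torsion for all $z$, by Proposition~\ref{rigid}. The functions $p\mapsto\chi_p(w)$ separate the singular points and include the constant 1. So in large degrees the ring is spanned by products of elements of $W$, and $\varphi$ is trivial there. Then $\varphi(z)-z$ annihilates $\HH^{2l}(\mathcal X,\Z)$ for large $l$. It lies in the torsion free ring $\HH^{\ev}(X,\Z)$, hence it vanishes.
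\end{proof}

\subsubsection*{Fixed loci of automorphisms}
The automorphisms classified in \cite{BMM} are given by their action on $\Lambda$. Theorem~\ref{explicit} turns this into information on their fixed loci.

\begin{cor}\label{lefschetz}
Let $\varphi$ be an automorphism of finite order of a Nikulin-type orbifold, acting on $\Lambda$ by $g$. The singular points fixed by $\varphi$ correspond to the fixed points of $g$ on $\Omega_\Lambda/\langle r\rangle$, and
\[\chi(\Fix\varphi)=2+2\tr g+\frac{(\tr g)^2+\tr(g^2)}2+\frac1{24}\sum_{x\in\Omega_\Lambda}G(x,g(x))+\frac1{48}\sum_{x\in\Omega_W}G(x,g(x)).\]
\end{cor}
\begin{proof}
By irreducibility, $\sum v_x\otimes v_x$ defines a scalar operator on each of $V_7$ and $V_{35}$. The trace of $g$ on either space is thus a fixed multiple of $\sum G(x,g(x))$, and the constant is found by taking $g=\id$. Now apply the Lefschetz fixed point formula.
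\end{proof}

\begin{rmk}
For $\tau$ the formula gives $2+28+106+7-35=108$. This agrees with the geometry: $\Fix\tau$ is the union of the eight 7-nodal K3 surfaces $Z_k$, which meet pairwise in the singular points, and $8\cdot17-28=108$.
\end{rmk}

\begin{rmk}
Consider the symplectic automorphism of order 5 found in \cite[Table 1, no.~20]{BMM}, for which no geometric model is given there. Its invariant lattice has rank 4, so the fifth cyclotomic polynomial divides its characteristic polynomial three times. This factor is irreducible modulo 2. It must occur once on $W/\Lambda$ and twice on $\Lambda/2W$, which have dimensions 7 and 9.

By Sylow's theorems, up to conjugation $g$ acts on $E_7^+$ as a 5-cycle of the coordinates, and on $V_{35}$ through an element of order 5 of $O(N)$ without fixed vectors. The traces on $V_7$ and $V_{35}$ are then 2 and 0. So this automorphism fixes exactly three singular points, and its fixed locus has Euler characteristic 7.
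\end{rmk}

\begin{thebibliography}{CGKK}
\bibitem[BMM]{BMM} S. Brandhorst, G. Menet and S. Muller, \emph{Automorphisms of Nikulin-type orbifolds}, arXiv:2411.04668.
\bibitem[BNS]{BNS} S. Boissi\`ere, M. Nieper-Wi{\ss}kirchen and A. Sarti, \emph{Smith theory and irreducible holomorphic symplectic manifolds}, J. Topol. 6 (2013).
\bibitem[CGKK]{CGKK} C. Camere, A. Garbagnati, G. Kapustka and M. Kapustka, \emph{Generalized Nikulin surfaces and irreducible symplectic fourfolds}, arXiv:2607.00130.
\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).
\bibitem[HT]{HT} B. Hassett and Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).
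\bibitem[KM]{KM} S. Kapfer and G. Menet, \emph{Integral cohomology of the generalized Kummer fourfold}, Algebr. Geom. 5 (2018).
\bibitem[Mar08]{Mar08} E. Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 17 (2008).
\bibitem[Mar10]{Mar10} E. Markman, \emph{Integral constraints on the monodromy group of the hyperK\"ahler resolution of a symmetric product of a K3 surface}, Internat. J. Math. 21 (2010).
\bibitem[Mar11]{Mar11} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8 (2011).
\bibitem[Men15]{Men15} G. Menet, \emph{Beauville--Bogomolov lattice for a singular symplectic variety of dimension 4}, arXiv:1310.5314.
\bibitem[Men18]{Men18} G. Menet, \emph{On the integral cohomology of quotients of manifolds by cyclic groups}, J. Math. Pures Appl. 119 (2018).
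\bibitem[Men20]{Men20} G. Menet, \emph{Global Torelli theorem for irreducible symplectic orbifolds}, J. Math. Pures Appl. 137 (2020).
\bibitem[MR]{MR} G. Menet and U. Rie{\ss}, \emph{Wall divisors on irreducible symplectic orbifolds of Nikulin-type}, arXiv:2209.03667.
\bibitem[Mor]{Mor} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).
\bibitem[Nan]{Nanni} G. Nanni, \emph{Monodromy of Nikulin orbifolds}, arXiv:2503.14441.
\bibitem[Nik]{Nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[QW]{QW} Z. Qin and W. Wang, \emph{Integral operators and integral cohomology classes of Hilbert schemes}, Math. Ann. 331 (2005).
\end{thebibliography}
\end{document}
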